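\documentclass[12pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.0in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\scal}{\operatorname{scal}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand*{\themaintheorem}{\Alph{maintheorem}}
\newtheorem*{corollary*}{Corollary}
\numberwithin{equation}{section}

\title[Holonomy restrictions without classification]{Holonomy and the curvature operator of the second kind, without classification}
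\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C29, 53B20}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Nienhaus, Petersen, Wink and Wylie that a non-flat $n$-dimensional Riemannian manifold with $n$-nonnegative or $n$-nonpositive curvature operator of the second kind has restricted holonomy $SO(n)$. The proof is linear algebra in a single tangent space. It needs neither a Bochner formula nor a classification of holonomy groups or symmetric spaces. It also yields the Einstein and K\"ahler versions of the theorem and the sharp constants found by X.~Li.
\end{abstract}

\maketitle

\section*{Introduction}

The holonomy algebra of a Riemannian manifold $(M,g)$ contains all curvature endomorphisms $R(x,y)$. Special holonomy therefore imposes linear relations on the curvature tensor. This paper studies their effect on the {\em curvature operator of the second kind}
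\begin{align*}
\mathcal{R} = \operatorname{pr}_{S_0^2(TM)} \circ \overline{R} \colon S_0^2(TM) \to S_0^2(TM), \quad \text{where} \quad \left( \overline{R}(h) \right)_{ij} = \sum_{k,l} R_{iklj} h_{kl}
\end{align*}
and $S_0^2(TM)$ is the bundle of trace-free symmetric $2$-tensors. If $\lambda_1 \leq \lambda_2 \leq \ldots$ are the eigenvalues of $\mathcal{R}$ and $k \geq 1$, one says that $\mathcal{R}$ is {\em $k$-nonnegative} when
\begin{align*}
\lambda_1 + \ldots + \lambda_{\floor{k}} + (k - \floor{k}) \lambda_{\floor{k}+1} \geq 0,
\end{align*}
and {\em $k$-nonpositive} when $-\mathcal{R}$ is $k$-nonnegative.

Conditions of this type entered the solution of Nishikawa's conjecture \cite{Nishikawa} by Cao-Gursky-Tran \cite{CGT}, X.~Li \cite{LiNonneg} and Nienhaus-Petersen-Wink \cite{NPW}. Nienhaus-Petersen-Wink-Wylie \cite{NPWW} then showed that they restrict the holonomy, even for incomplete metrics. The three theorems below contain the main results of \cite{NPWW}. The statements are known; our contribution is the proof. Manifolds are connected throughout.

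\begin{maintheorem}
\label{ThmA}
Let $(M,g)$ be a Riemannian manifold of dimension $n \geq 3$, complete or not. Suppose that $\mathcal{R}$ is $k$-nonnegative or $k$-nonpositive for $k=n$ or, more generally, for some $k < n + \frac{n-2}{n}$. Then $(M,g)$ is flat or has restricted holonomy $SO(n)$. If $(M,g)$ is also locally symmetric, its curvature is constant.
\end{maintheorem}

The case $k=n$ is \cite[Theorem A]{NPWW}. The larger range is due to Li \cite[Theorem 1.3]{LiProducts}, and $S^{n-1} \times \R$ shows that it is optimal. For $n \leq 2$ the conclusions hold without any assumption on $\mathcal{R}$, since $\so(n)$ then has no proper nonzero subalgebra.

\begin{maintheorem}
\label{ThmB}
Let $(M,g)$ have dimension $n \geq 3$, and assume that it is Einstein or that its restricted holonomy acts irreducibly. If $\mathcal{R}$ is $k$-nonnegative or $k$-nonpositive for some $k < \frac{3n}{2} \frac{n+2}{n+4}$, then $(M,g)$ is flat or has restricted holonomy $SO(n)$.
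\end{maintheorem}

\begin{corollary*}
Under the curvature assumption of Theorem \ref{ThmB}, an irreducible locally symmetric space has constant curvature.
\end{corollary*}

The Einstein case and the corollary are from \cite{NPWW}. Given Berger's classification, the only further case in Theorem \ref{ThmB} is that of K\"ahler manifolds, for which more is true.

\begin{maintheorem}
\label{ThmC}
A K\"ahler manifold of real dimension $2m \geq 4$ is flat if $\mathcal{R}$ is $k$-nonnegative or $k$-nonpositive for some $k < \frac{3}{2}(m^2-1)$.
\end{maintheorem}

This sharp form is due to Li \cite[Theorem 1.2]{LiKaehler}. It contains \cite[Theorem C]{NPWW}, where the constant is at most $3m \frac{m+1}{m+2} \leq \frac{3}{2}(m^2-1)$. \vspace{2mm}

The proof of Theorem \ref{ThmA} in \cite{NPWW} produces a local parallel form and excludes it with the Bochner formula and eigenvalue estimates of \cite{NPW}. To find the form, it uses Berger's classification \cite{Berger}, Cartan's description of the cohomology of compact symmetric spaces, and Wolf's list \cite{Wolf} of the symmetric spaces that are real cohomology spheres. The space $SU(3)/SO(3)$ and its dual have no such form and need a separate computation. Li's proof in \cite{LiProducts} also relies on Berger's classification and on results of \cite{NPWW}.

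We work instead with the orthogonal complement $\fm$ of the holonomy algebra $\fh$. For an orthonormal basis $\{A_a\}$ of $\fm$, consider the operator
\begin{align*}
\Omega_{\fm}(h) = \sum_a A_a h A_a
\end{align*}
on symmetric tensors. The first Bianchi identity gives $\tr(\overline{R} \circ \Omega_{\fm}) = 0$. The key observation is that $\Omega_{\fm}$ is nonnegative on trace-free tensors, simply because $\fh$ is closed under brackets. If $\fh$ is proper and irreducible, it follows that a weighted sum of the eigenvalues of $\mathcal{R}$ vanishes, where the weights are positive and their total is at least $\frac{3n}{2}\frac{n+2}{n+4}$ times the largest one. Under the assumption of Theorem \ref{ThmB} this forces $\mathcal{R}=0$. The argument is the same for all such $\fh$. For reducible $\fh$, suitable weights can be written down directly.

Three ingredients come from earlier work, and we prove each of them in full. Lemma \ref{Weights} is a form of the weight principle of \cite[Lemma 2.1]{PW} and \cite[Theorem 3.6]{NPW}; compare also \cite[Section 2]{LiPetersen}. Proposition \ref{Reducible} and the tensors used in its proof are due to Li \cite[Theorem 1.6]{LiProducts}. Lemma \ref{Casimir} is a version of the classical fact that the Casimir operator of a tensor product is largest on the Cartan product, which also underlies Kostant's quadratic equations for highest weight orbits, cf.\ \cite{Lichtenstein}. To our knowledge, the use of $\Omega_{\fm}$ in place of a parallel form is new. \vspace{2mm}

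\textit{Structure.} Section \ref{SecFlat} fixes notation and gives a criterion for flatness. Section \ref{SecIrr} applies it to reducible holonomy, and section \ref{SecComplement} to irreducible holonomy. Theorems \ref{ThmA} - \ref{ThmC} are deduced in section \ref{SecProofs}.

\section{A criterion for flatness}
\label{SecFlat}

Let $R$ be an algebraic curvature tensor on a Euclidean space $(V,g)$ of dimension $n \geq 3$. Components refer to an orthonormal basis, and the sign is such that $R_{ijij}$ is a sectional curvature. We identify $2$-tensors with endomorphisms, so that $g$ is the identity of $V$. On $\End(V)$, its subspaces and their complexifications we use the inner product $\langle X, Y \rangle = \tr(XY^*)$ with norm $|\cdot|$. Operator norms are denoted by $\| \cdot \|$.

An operator on $S^2(V)$ of the form $(Lh)_{ij} = \sum_{r,s} L_{ij}^{rs} h_{rs}$ has the same trace as the operator $X \mapsto \frac{1}{2} L(X+X^T)$ on $\End(V)$. That is,
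\begin{align}
\label{TraceFormula}
\tr L = \frac{1}{2} \sum_{i,j} \left( L_{ij}^{ij} + L_{ij}^{ji} \right).
\end{align}
In particular $\tr \overline{R} = \frac{1}{2} \scal$. Since $\overline{R}(g) = -\Ric$, we obtain
\begin{align}
\label{TraceR}
\tr \mathcal{R} = \tr \overline{R} - \frac{1}{n} \langle \overline{R}(g), g \rangle = \frac{n+2}{2n} \scal.
\end{align}
Furthermore, for $i \neq j$ the unit tensor $E^{ij} = \frac{1}{\sqrt{2}} (e^i \otimes e^j + e^j \otimes e^i)$ satisfies
\begin{align}
\label{Sectional}
\langle \mathcal{R}(E^{ij}), E^{ij} \rangle = R_{ijij}.
\end{align}
Thus $\mathcal{R}=0$ implies $R=0$.

\begin{lemma}
\label{Weights}
Let $T$ be a positive definite self-adjoint operator on $S_0^2(V)$ such that $\tr(\mathcal{R} T) = 0$. If $\mathcal{R}$ is $k$-nonnegative or $k$-nonpositive for some $k < \tr T / \|T\|$, then $R=0$.
\end{lemma}

\begin{proof}
We may assume that $\|T\|=1$ and, replacing $R$ by $-R$, that $\mathcal{R}$ is $k$-nonnegative. Let $t_\alpha \in (0,1]$ be the diagonal entries of $T$ in an orthonormal eigenbasis of $\mathcal{R}$ with eigenvalues $\lambda_1 \leq \lambda_2 \leq \ldots$. Put $\ell = \floor{k}+1$, and note that $2 \leq \ell \leq \dim S_0^2(V)$. Let $u_\alpha = 1$ for $\alpha < \ell$, $u_\ell = k - \floor{k}$, and $u_\alpha = 0$ for $\alpha > \ell$. By assumption $k \lambda_\ell \geq \sum u_\alpha \lambda_\alpha \geq 0$.

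Every product $(t_\alpha - u_\alpha)(\lambda_\alpha - \lambda_\ell)$ is nonnegative. Summing over $\alpha$ gives
\begin{align*}
0 = \sum t_\alpha \lambda_\alpha \geq \sum u_\alpha \lambda_\alpha + (\tr T - k) \lambda_\ell.
\end{align*}
Both terms on the right are nonnegative, so both vanish. Hence $\lambda_1 = \ldots = \lambda_\ell = 0$ and all eigenvalues are nonnegative. Now $\sum t_\alpha \lambda_\alpha = 0$ gives $\mathcal{R}=0$.
\end{proof}

\section{Irreducibility}
\label{SecIrr}

In this section we apply lemma \ref{Weights} with an operator $T$ that is diagonal with respect to an invariant splitting of $V$.

\begin{proposition}
\label{Reducible}
Suppose that all endomorphisms $R(x,y)$ preserve an orthogonal splitting $V = V_1 \oplus V_2$ with $\dim V_1 = p \geq 1$ and $\dim V_2 = q \geq 1$. If $\mathcal{R}$ is $k$-nonnegative or $k$-nonpositive for some $k < \frac{n+2}{n} pq$, then $R=0$.
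\end{proposition}

\begin{proof}
In a basis adapted to the splitting, $R_{ijij}=0$ for $i \leq p < j$. Let $g_1, g_2$ be the projections onto $V_1,V_2$, and let $\scal_1, \scal_2$ be the scalar curvatures of the restrictions of $R$ to $V_1,V_2$. There is an orthogonal decomposition
\begin{align*}
S_0^2(V) = S_0^2(V_1) \oplus S_0^2(V_2) \oplus \operatorname{span} \{ E^{ij} \mid i \leq p < j \} \oplus \R (q g_1 - p g_2).
\end{align*}
The traces of the corresponding diagonal blocks of $\mathcal{R}$ are
\begin{align*}
\frac{p+2}{2p} \scal_1, \qquad \frac{q+2}{2q} \scal_2, \qquad 0, \qquad - \frac{q}{np} \scal_1 - \frac{p}{nq} \scal_2.
\end{align*}
The first three follow from \eqref{TraceR} and \eqref{Sectional}. For the last, use $|qg_1 - pg_2|^2 = npq$ and the formula $\langle \overline{R}(h), h \rangle = - \sum R_{ijij} h_{ii} h_{jj}$ for diagonal $h$.

Let $T$ act on the four summands by the scalars $\frac{2q}{n(p+2)}$, $\frac{2p}{n(q+2)}$, $1$ and $1$. Then $T$ is positive definite, $\|T\|=1$, $\tr(\mathcal{R}T)=0$ and
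\begin{align*}
\tr T = \frac{q(p-1)}{n} + \frac{p(q-1)}{n} + pq + 1 = \frac{n+2}{n} pq.
\end{align*}
The claim follows from lemma \ref{Weights}.
\end{proof}

\section{The complement of the holonomy algebra}
\label{SecComplement}

In this section $\fh \subset \so(V)$ is a Lie subalgebra and $\fm$ is its orthogonal complement in $\so(V)$. We say that $R$ {\em takes values in} $\fh$ if $R(x,y) \in \fh$ for all $x,y \in V$.

For a subspace $\fl \subset \so(V)$ with orthonormal basis $\{A_a\}$ define
\begin{align*}
\Omega_{\fl} \colon \End(V) \to \End(V), \quad \Omega_{\fl}(X) = \sum_a A_a X A_a.
\end{align*}
This operator is independent of the basis, self-adjoint, and preserves $S^2(V)$. For $B \in \fh$, conjugation by $e^{tB}$ is an isometry of both $\fh$ and $\fm$. Therefore $\Omega_{\fh}$ and $\Omega_{\fm}$ commute with $[B, \cdot \, ]$. Using the basis $\frac{1}{\sqrt{2}}(e^i \otimes e^j - e^j \otimes e^i)$, $i<j$, of $\so(V)$ one finds
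\begin{align}
\label{FullCasimir}
\Omega_{\fh}(X) + \Omega_{\fm}(X) = \Omega_{\so(V)}(X) = \frac{1}{2} \left( X^T - \tr(X) g \right).
\end{align}

\begin{lemma}
\label{Orthogonality}
If $R$ takes values in $\fh$, then $\overline{R} \circ \Omega_{\fm}$ has trace zero on $S^2(V)$.
\end{lemma}

\begin{proof}
Let $A \in \fm$, so that $\sum_{k,l} R_{ijkl} A_{kl} = 0$ for all $i,j$. By \eqref{TraceFormula}, the trace of $h \mapsto \overline{R}(AhA)$ is
\begin{align*}
\frac{1}{2} \sum R_{iklj} A_{ki} A_{jl} + \frac{1}{2} \sum R_{iklj} A_{kj} A_{il}.
\end{align*}
The first sum vanishes. So does the second, because the first Bianchi identity gives
\[
2 \sum_{k,j} R_{iklj} A_{kj} = \sum_{k,j} (R_{iklj} - R_{ijlk}) A_{kj} = \sum_{k,j} R_{ilkj} A_{kj} = 0. \qedhere
\]
\end{proof}

The next lemma is proved by a highest weight argument, arranged so that it needs only the spectral theorem.

\begin{lemma}
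\label{Casimir}
Every eigenvalue $\omega$ of $\Omega_{\fh}$ satisfies $\omega \leq \frac{1}{2}$.
\end{lemma}

\begin{proof}
We may assume $\fh \neq 0$. Let $E \subset \End(V) \otimes \C$ be the $\omega$-eigenspace. For $B \in \fh$, the self-adjoint operator $D_B = i[B, \cdot \, ]$ preserves $E$ and $\fh_{\C}$. Choose a unit vector $B \in \fh$ that maximizes the largest eigenvalue $\nu$ of $D_B|_E$. Let $F \subset E$ be the $\nu$-eigenspace, and fix $X \in F$ with $|X|=1$.

(a) {\em If $Z \in \fh_{\C}$ and $D_B Z = \alpha Z$ with $\alpha \neq 0$, then $Z$ or $Z^*$ commutes with $X$.} Since $Z^* \in \fh_{\C}$ and $D_B Z^* = -\alpha Z^*$, it suffices to treat $\alpha>0$. Then $[Z,X] \in E$ satisfies $D_B [Z,X] = (\nu + \alpha)[Z,X]$, so it is zero.

(b) {\em If $Z \in \fh$ is a unit vector with $Z \perp B$ and $[B,Z]=0$, then $Z$ commutes with $X$.} Indeed, $D_Z$ preserves $F$. Suppose it had an eigenvalue $\mu \neq 0$ on $F$. Then for the unit vector $B' = (\nu B + \mu Z)/\sqrt{\nu^2+\mu^2}$, the operator $D_{B'}|_E$ would have the eigenvalue $\sqrt{\nu^2 + \mu^2} > \nu$, contrary to the choice of $B$.

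The kernel of $D_B$ on $\fh_{\C}$ is the complexified centralizer of $B$ in $\fh$. Hence $\fh_{\C}$ has an orthonormal basis $\{Z_a\}$ consisting of $B$ and vectors as in (a) and (b). The sum $-\sum Z_a X Z_a^*$ is the same for all orthonormal bases of $\fh_{\C}$, and for a real basis it is $\Omega_{\fh}(X)$. Thus
\begin{align*}
\omega = \langle \Omega_{\fh}(X), X \rangle = - \sum_a \tr( Z_a X Z_a^* X^* ).
\end{align*}
The trace $\tr(ZXZ^*X^*)$ equals $|ZX|^2$ if $Z$ commutes with $X$, and $|Z^*X|^2$ if $Z^*$ commutes with $X$. Dropping all terms except that of $B$, we get
\begin{align*}
\omega \leq - \langle BX, XB \rangle \leq \|B\|^2.
\end{align*}
Finally, $\|B\|^2 \leq \frac{1}{2} |B|^2 = \frac{1}{2}$ because the nonzero eigenvalues of $B$ occur in conjugate pairs.
\end{proof}

\begin{proposition}
\label{Irreducible}
Suppose that $\fh \neq \so(V)$ acts irreducibly on $V$ and that $R$ takes values in $\fh$. If $\mathcal{R}$ is $k$-nonnegative or $k$-nonpositive for some $k < \frac{3n}{2} \frac{n+2}{n+4}$, then $R=0$.
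\end{proposition}

\begin{proof}
Let $\{A_a\}$ be an orthonormal basis of $\fm$. The symmetric endomorphism $\Omega_{\fm}(g) = \sum A_a^2$ commutes with $\fh$. By irreducibility it equals $-cg$, and taking traces gives $c = \frac{1}{n} \dim \fm > 0$. Being self-adjoint, $\Omega_{\fm}$ thus restricts to an operator $W$ on $S_0^2(V)$.

We claim that $0 \leq W \leq c$. By \eqref{FullCasimir} we have $W = \frac{1}{2} - \Omega_{\fh}$ on $S_0^2(V)$, so the lower bound is lemma \ref{Casimir}. For the upper bound, $|hA_a| = |A_a h|$ implies
\begin{align*}
\langle W h, h \rangle = - \sum_a \langle A_a h, h A_a \rangle \leq \sum_a |A_a h|^2 = c |h|^2.
\end{align*}

By \eqref{TraceFormula}, each map $h \mapsto A_a h A_a$ has trace $\frac{1}{2}|A_a|^2 = \frac{1}{2}$ on $S^2(V)$. Removing the eigenvalue $-c$ of $g$ leaves $\tr W = \frac{n}{2}c + c$. Similarly, lemma \ref{Orthogonality} and \eqref{TraceR} give
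\begin{align*}
0 = \tr(\mathcal{R} W) - \frac{c}{n} \langle \overline{R}(g), g \rangle = \tr(\mathcal{R} W) + \frac{c}{n} \scal = \tr (\mathcal{R} W) + \frac{2c}{n+2} \tr \mathcal{R}.
\end{align*}
Therefore $T = W + \frac{2c}{n+2} \id$ is positive definite and $\tr(\mathcal{R}T)=0$. As $\dim S_0^2(V) = \frac{1}{2}(n-1)(n+2)$, we have
\begin{align}
\label{TraceAndNorm}
\tr T = \frac{3n}{2} c \quad \text{and} \quad \|T\| = \|W\| + \frac{2c}{n+2} \leq \frac{n+4}{n+2} c.
\end{align}
Lemma \ref{Weights} completes the proof.
\end{proof}

\section{Proofs of the main Theorems}
\label{SecProofs}

We use two basic facts about holonomy, cf.\ \cite[Chapter 10]{Besse}. The restricted holonomy groups at different points are connected Lie groups, conjugate to each other by parallel transport. The curvature tensor at each point takes values in the holonomy algebra at that point.

Assume that the restricted holonomy of $(M,g)$ is not $SO(n)$. Fix any point $x \in M$, let $V = T_xM$, and let $\fh \neq \so(V)$ be the holonomy algebra at $x$. In each theorem we have to show that $R=0$ at $x$. If $\fh$ is reducible, it preserves an orthogonal splitting of $V$, and we denote the dimensions of the summands by $1 \leq p \leq q$.

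\begin{proof}[Proof of Theorem \ref{ThmA}]
If $\fh$ is reducible, proposition \ref{Reducible} applies, because
\begin{align*}
\frac{n+2}{n} pq \geq \frac{n+2}{n}(n-1) = n + \frac{n-2}{n}.
\end{align*}
If $\fh$ is irreducible, then $n \geq 4$, since a proper subalgebra of $\so(3)$ has dimension at most one and annihilates a nonzero vector. Now proposition \ref{Irreducible} applies, because
\begin{align*}
\frac{3n}{2} \frac{n+2}{n+4} - \left( n + \frac{n-2}{n} \right) = \frac{(n+2)(n-2)(n-4)}{2n(n+4)} \geq 0.
\end{align*}
For the last assertion, a parallel curvature tensor is invariant under holonomy, and $SO(n)$ acts transitively on $2$-planes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmB} and the corollary]
If $\fh$ is irreducible, use proposition \ref{Irreducible}. Otherwise $g$ is Einstein. If $p=1$, the Ricci curvature vanishes on the invariant line, so $\scal = 0$. By \eqref{TraceR} we may apply lemma \ref{Weights} with $T = \id$, as $\frac{3n}{2}\frac{n+2}{n+4} \leq \frac{1}{2}(n-1)(n+2)$. If $p \geq 2$, then $n \geq 4$ and $pq \geq 2(n-2) \geq \frac{3n^2}{2(n+4)}$, so proposition \ref{Reducible} applies. The corollary follows in the same way as the last assertion of Theorem \ref{ThmA}.
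\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmC}]
The curvature takes values in $\mathfrak{u}(m)$, which is proper and irreducible. We use the operator $T$ from the proof of proposition \ref{Irreducible} for this subalgebra. Here $c = \frac{m-1}{2}$, and the orthogonal projection of $\so(V)$ onto $\fm$ is $A \mapsto \frac{1}{2}(A + JAJ)$, where $J$ is the complex structure. Summing over an orthonormal basis $\{A_b\}$ of $\so(V)$ and using \eqref{FullCasimir}, we find for $h \in S_0^2(V)$ that
\begin{align*}
Wh = \frac{1}{2} \sum_b (A_b + J A_b J) h A_b = \frac{1}{2} \left( \Omega_{\so(V)}(h) + J \, \Omega_{\so(V)}(Jh) \right) = \frac{1}{4} (h - JhJ).
\end{align*}
Hence $\|W\| \leq \frac{1}{2}$, and \eqref{TraceAndNorm} gives $\tr T = \frac{3}{2} m(m-1)$ and $\|T\| \leq \frac{m}{m+1}$. Thus $\tr T / \|T\| \geq \frac{3}{2}(m^2-1)$, and lemma \ref{Weights} shows that $R=0$.
\end{proof}

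\begin{thebibliography}{NPWW23}

\bibitem[Ber55]{Berger}
M.~Berger, \emph{Sur les groupes d'holonomie homog\`ene des vari\'et\'es \`a connexion affine et des vari\'et\'es riemanniennes}, Bull. Soc. Math. France \textbf{83} (1955), 279--330.

\bibitem[Bes87]{Besse}
A.~L.~Besse, \emph{Einstein manifolds}, Springer-Verlag, Berlin, 1987.

\bibitem[CGT23]{CGT}
X.~Cao, M.~J.~Gursky and H.~Tran, \emph{Curvature of the second kind and a conjecture of Nishikawa}, Comment. Math. Helv. \textbf{98} (2023), 195--216.

\bibitem[Li23]{LiKaehler}
X.~Li, \emph{K\"ahler manifolds and the curvature operator of the second kind}, Math. Z. \textbf{303} (2023), arXiv:2208.14505.

\bibitem[Li24a]{LiNonneg}
X.~Li, \emph{Manifolds with nonnegative curvature operator of the second kind}, Commun. Contemp. Math. \textbf{26} (2024), 2350003.

\bibitem[Li24b]{LiProducts}
X.~Li, \emph{Product manifolds and the curvature operator of the second kind}, Pacific J. Math. \textbf{332} (2024), 167--193. Theorem numbers refer to arXiv:2209.02119.

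\bibitem[LP26]{LiPetersen}
X.~Li and P.~Petersen, \emph{New curvature operator of the second kind conditions for rigidity}, arXiv:2610.07687.

\bibitem[Lic82]{Lichtenstein}
W.~Lichtenstein, \emph{A system of quadrics describing the orbit of the highest weight vector}, Proc. Amer. Math. Soc. \textbf{84} (1982), 605--608.

\bibitem[NPW23]{NPW}
J.~Nienhaus, P.~Petersen and M.~Wink, \emph{Betti numbers and the curvature operator of the second kind}, J. Lond. Math. Soc. (2) \textbf{108} (2023), 1642--1668.

\bibitem[NPWW23]{NPWW}
J.~Nienhaus, P.~Petersen, M.~Wink and W.~Wylie, \emph{Holonomy restrictions from the curvature operator of the second kind}, Differential Geom. Appl. \textbf{88} (2023), arXiv:2208.13820.

\bibitem[Nis86]{Nishikawa}
S.~Nishikawa, \emph{On deformation of Riemannian metrics and manifolds with positive curvature operator}, Curvature and topology of Riemannian manifolds (Katata, 1985), Lecture Notes in Math. 1201, Springer, 1986, 202--211.

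\bibitem[PW21]{PW}
P.~Petersen and M.~Wink, \emph{New curvature conditions for the Bochner technique}, Invent. Math. \textbf{224} (2021), 33--54.

\bibitem[Wol69]{Wolf}
J.~A.~Wolf, \emph{Symmetric spaces which are real cohomology spheres}, J. Differential Geometry \textbf{3} (1969), 59--68.

\end{thebibliography}

\end{document}
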